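\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title[Surfaces with $p_g=q=1$ isogenous to a product]
{A computer-free classification of surfaces with $p_g=q=1$ isogenous to a product of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{teo}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\subjclass[2020]{14J29 (primary), 14J10, 14H37}
\keywords{Surfaces of general type, products of curves, Hurwitz equivalence}

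\begin{abstract}
Carnovale and Polizzi used a computer search to list the surfaces with $p_g=q=1$ that are free quotients of a product of two curves. We derive their list by hand, together with the dimensions and the numbers of components of the moduli spaces. Three of the component numbers in their table are corrected.
\end{abstract}

\maketitle

\section{Introduction}

A surface of general type has $\chi(\mathcal O_S)\ge1$, with equality when $p_g=q$. The surfaces attaining this bound are known for $p_g\ge3$, while for smaller $p_g$ the classification has proceeded one special class at a time (see \cite{BCP06}). One such class, modelled on an example of Beauville and studied in general by Catanese \cite{Ca00}, consists of the surfaces \emph{isogenous to a product}. These are the quotients $S=(C\times F)/G$ of a product of curves by a free action of a finite group. The action is \emph{mixed} if some element exchanges the factors, and \emph{unmixed} otherwise.

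Bauer, Catanese and Grunewald \cite{BCG08} listed these surfaces for $p_g=q=0$. For $p_g=q=1$, Polizzi \cite{Pol08} treated abelian groups and Carnovale and Polizzi \cite{CP09} found the full list. The remaining numbers of components were computed by Penegini and Rollenske \cite{Pe11}. Later Frapporti and Pignatelli \cite{FP15} recovered the mixed case from a more general algorithm. The only complete proof known to us rests on a computer. It tests thirty branching types against a library of groups of order up to $192$, inspects the groups of orders $32$ and $64$ for the mixed case, and then enumerates orbits of mapping class groups.

The proof given here needs none of these searches, nor the lists of automorphism groups of curves of low genus. In the unmixed case $C/G$ is elliptic, $F/G$ is rational and $3\le g(F)\le5$. The local monodromies of $C\to C/G$ act freely on $F$, and killing them makes $G$ abelian. We start from these freely acting elements.
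\begin{itemize}
\item If $g(F)=3$, they force $F$ to be hyperelliptic, so $G$ is read off from eight points of $\PP^1$.
\item If $g(F)=4$, they generate the derived group $G'$, which preserves a trigonal pencil. This leaves four possibilities for $G'$.
\item If $g(F)=5$, they again generate $G'$, and they commute, essentially because they fix every quadric through the canonical curve. This leaves five possibilities.
\end{itemize}
In the last two cases what remains is the action of the abelian group $G/G'$ on $F/G'$. The derived group also replaces the searches in the mixed case by a few lines. Finally, the groups come out in a form explicit enough for their generating vectors to be put in normal form, and this counts the components.

\begin{teo}
A surface $S=(C\times F)/G$ isogenous to a product with $p_g=q=1$ is minimal and of general type. The genera and the group of its minimal realization appear in Table~\ref{main}, and every row of the table occurs. The surfaces in a row form exactly $N$ connected components of the moduli space, each irreducible of dimension $D$.
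\end{teo}

\begin{table}[ht!]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$g(F)=g_{\rm alb}$&$g(C)$&$G$&Label&Type&$D$&$N$\\
\hline\hline
3&3&$\Z_2^2$&$G(4,2)$&$(2^6)$&5&1\\
3&5&$\Z_2^3$&$G(8,5)$&$(2^5)$&4&1\\
3&5&$\Z_2\times\Z_4$&$G(8,2)$&$(2^2,4^2)$&3&2\\
3&9&$\Z_2\times\Z_8$&$G(16,5)$&$(2,8^2)$&2&1\\
3&5&$D_4$&$G(8,3)$&$(2^2,4^2)$&3&1\\
3&7&$D_6$&$G(12,4)$&$(2^3,6)$&3&1\\
3&9&$\Z_2\times D_4$&$G(16,11)$&$(2^3,4)$&3&1\\
3&13&$D_{2,12,5}$&$G(24,5)$&$(2,4,12)$&2&1\\
3&13&$\Z_2\times A_4$&$G(24,13)$&$(2,6^2)$&2&1\\
3&13&$S_4$&$G(24,12)$&$(3,4^2)$&2&1\\
3&17&$\Z_2\ltimes(\Z_2\times\Z_8)$&$G(32,9)$&$(2,4,8)$&2&1\\
3&25&$\Z_2\times S_4$&$G(48,48)$&$(2,4,6)$&2&1\\
\hline
4&3&$S_3$&$G(6,1)$&$(2^6)$&4&1\\
4&5&$D_6$&$G(12,4)$&$(2^5)$&3&1\\
4&7&$\Z_3\times S_3$&$G(18,3)$&$(2^2,3^2)$&2&2\\
4&7&$\Z_3\times S_3$&$G(18,3)$&$(3,6^2)$&1&1\\
4&9&$S_4$&$G(24,12)$&$(2^3,4)$&2&1\\
4&13&$S_3\times S_3$&$G(36,10)$&$(2,6^2)$&1&1\\
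4&13&$\Z_6\times S_3$&$G(36,12)$&$(2,6^2)$&1&1\\
4&13&$\Z_4\ltimes\Z_3^2$&$G(36,9)$&$(3,4^2)$&1&$1^\dagger$\\
4&21&$A_5$&$G(60,5)$&$(2,5^2)$&1&1\\
4&25&$\Z_3\times S_4$&$G(72,42)$&$(2,3,12)$&1&1\\
4&41&$S_5$&$G(120,34)$&$(2,4,5)$&1&1\\
\hline
5&3&$D_4$&$G(8,3)$&$(2^6)$&4&1\\
5&4&$A_4$&$G(12,3)$&$(3^4)$&2&2\\
5&5&$\Z_4\ltimes\Z_2^2$&$G(16,3)$&$(2^2,4^2)$&2&3\\
5&7&$\Z_2\times A_4$&$G(24,13)$&$(2^2,3^2)$&2&2\\
5&7&$\Z_2\times A_4$&$G(24,13)$&$(3,6^2)$&1&1\\
5&9&$\Z_8\ltimes\Z_2^2$&$G(32,5)$&$(2,8^2)$&1&1\\
5&9&$\Z_2\ltimes D_{2,8,5}$&$G(32,7)$&$(2,8^2)$&1&1\\
5&9&$\Z_4\ltimes(\Z_4\times\Z_2)$&$G(32,2)$&$(4^3)$&1&1\\
5&9&$\Z_4\ltimes\Z_2^3$&$G(32,6)$&$(4^3)$&1&1\\
5&13&$\Z_2^2\times A_4$&$G(48,49)$&$(2,6^2)$&1&1\\
5&17&$\Z_4\ltimes\Z_2^4$&$G(64,32)$&$(2,4,8)$&1&$1^\dagger$\\
5&21&$\Z_5\ltimes\Z_2^4$&$G(80,49)$&$(2,5^2)$&1&2\\
\hline
5&5&$D_{2,8,3}$&$G(16,8)$&mixed&2&1\\
5&5&$D_{2,8,5}$&$G(16,6)$&mixed&2&$1^\dagger$\\
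5&5&$\Z_4\ltimes\Z_2^2$&$G(16,3)$&mixed&2&1\\
\hline
\end{tabular}
\medskip
\caption{For an unmixed surface, ``Type'' is the branching type $\m$ of $F\to F/G$.}
\label{main}
\end{table}

Every group is constructed explicitly below; the \texttt{GAP4} labels are taken from \cite{CP09} for comparison only. Table~\ref{main} agrees with the table in the arXiv version of \cite{CP09} except at the three entries marked $\dagger$, where the values printed there are $2$, $2$ and $3$. We prove that each of these three spaces is irreducible. For the mixed one this agrees with \cite[Theorem B]{FP15}. We do not know whether the other two corrections have been noticed before.

Sections~\ref{basics} and~\ref{building} reduce the problem to group theory. This reduction is that of \cite{Ca00,Pol08,CP09}, and we reprove the part specific to $p_g=q=1$. Sections~\ref{unmixed} and~\ref{mixed} find the groups, and Section~\ref{moduli} counts the components. Apart from textbook facts on curves and on finite subgroups of $\mathrm{PGL}_2(\CC)$, we quote Catanese's general theorems and three classical results, due to Taussky, Dehn--Nielsen--Baer and Clebsch--Hurwitz--Kluitmann. Other borrowed ideas are credited where they appear.

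\medskip
\noindent\textbf{Notations and conventions.} We work over $\CC$, and $g_{\rm alb}$ is the genus of a general Albanese fibre. We write $[a,b]=aba^{-1}b^{-1}$, and $Z(G)$ for the centre of $G$. The dihedral group $D_n$ has order $2n$, and $D_{2,n,k}=\la x,y\mid x^2=y^n=1,\ xyx=y^k\ra$. The normal four-group of $S_4$ is $V_4$, and $\mu_n$ is the group of $n$-th roots of unity in a field. Permutations are composed from right to left. An automorphism of a curve is \emph{free} if it has no fixed point.

\section{Basics on surfaces isogenous to a product}\label{basics}

If $G$ acts freely on $C\times F$ with quotient $S$, then
\begin{equation}\label{chi}
|G|\,\chi(\mathcal O_S)=(g(C)-1)(g(F)-1).
\end{equation}
Suppose that both genera are at least $2$. By \cite[Propositions 3.13 and 3.16]{Ca00}, $S$ has a unique \emph{minimal realization}, which we always use. It has one of two forms.
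\begin{itemize}
\item \emph{Unmixed.} The group acts faithfully on each curve and diagonally on the product. Here $q(S)=g(C/G)+g(F/G)$.
\item \emph{Mixed.} We have $F=C$, and a subgroup $G^\circ$ of index two acts faithfully on $C$. Fix any $y\in G\setminus G^\circ$ and put $\varphi(g)=ygy^{-1}$. In suitable coordinates
\begin{equation}\label{mixact}
g(p_1,p_2)=(gp_1,\varphi(g)p_2)\quad(g\in G^\circ),\qquad y(p_1,p_2)=(p_2,y^2p_1).
\end{equation}
Conversely, these formulas always define an action of $G$. Here $q(S)=g(C/G^\circ)$.
\end{itemize}

\begin{definition}
A \emph{generating vector} of type $(0\,|\,\m)$, where $\m=(m_1,\dots,m_r)$, is a system of generators $\V=(g_1,\dots,g_r)$ of $G$, of orders $m_i\ge2$, with $g_1\cdots g_r=1$. One of type $(1\,|\,\n)$, where $\n=(n_1,\dots,n_s)$, is a system of generators $\W=(\ell_1,\dots,\ell_s;a,b)$ with $\ell_j$ of order $n_j\ge2$ and $\ell_1\cdots\ell_s[a,b]=1$.
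\end{definition}

By Riemann's existence theorem, these are the monodromies of the $G$-covers of $\PP^1$ and of elliptic curves. The elements with fixed points are the conjugates of the powers of the $g_i$, respectively of the $\ell_j$. The \emph{braid moves}
\[
\sigma_i\colon(g_i,g_{i+1})\mapsto(g_{i+1},\,g_{i+1}^{-1}g_ig_{i+1})
\]
only change the system of loops, so we may order the $m_i$ as we please. If $G$ is not abelian, \emph{at least three entries of $\V$ are noncentral}, because two elements with central product commute.

\begin{lemma}\label{groups}
Let $G$ be a finite group.
\begin{itemize}
\item[(a)] Suppose that $G/G'\cong\Z_d\times\Z_e$ with $d\mid e$, and that $G'$ is an elementary abelian $p$-group with $G'\cap Z(G)\ne1$. Then $p\mid d$.
\item[(b)] If $G$ is a $2$-group and $|G/G'|=4$, then $G'$ is cyclic.
\item[(c)] If $|G|=18$, every involution of $G$ acts on $G'$ by inversion.
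\end{itemize}
\end{lemma}

\begin{proof}
(a) The abelian group $G/G'$ acts unipotently on a nonzero direct summand of $G'$, so $G'/[G,G']\neq1$. Through the commutator map, this $p$-group is a quotient of $\bigwedge^2(G/G')\cong\Z_d$. Part (b) is Taussky's theorem \cite[III.11.9]{Hu67}. In (c), the Sylow $3$-subgroup $P$ is abelian and normal, so $G'=\{[t,v]:v\in P\}$ for any involution $t$.
\end{proof}

\begin{lemma}\label{polygon}
Let $w=(1\,2\cdots n)$. Up to conjugation by powers of $w$, there is one transposition $t$ such that $tw$ is an $(n-1)$-cycle. For $n=5$ there is likewise one double transposition $t$ such that $tw$ is a $5$-cycle, and this $5$-cycle is not conjugate to $w$ in $A_5$. In the first case $\la t,w\ra=S_n$, and in the second $\la t,w\ra=A_5$.
\end{lemma}

\begin{proof}
Draw transpositions as chords of the $n$-gon. Multiplication by a chord cuts $w$ into the two corresponding arcs. So $t$ must be a side in the first case, and a pair of crossing diagonals in the second. Thus we may take $t=(12)$, respectively $t=(13)(24)$. In the latter case $tw=(14532)$ is the conjugate of $w$ by the odd permutation $(2435)$. The assertions on generation are clear for these $t$.
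\end{proof}

\section{The case $p_g=q=1$. Building data}\label{building}

Let $p_g(S)=q(S)=1$. By \eqref{chi}, $|G|=(g(C)-1)(g(F)-1)$. The curves cannot both be rational, since $q>0$, so both have genus at least $2$. Hence $K_S$ is ample, and $S$ is minimal of general type.

\subsection{Unmixed case}
We name the curves so that $F/G=\PP^1$ and $E=C/G$ is elliptic. The fibration $S\to E$ has connected general fibre $F$, so it is the Albanese map and $g_{\rm alb}=g(F)$. Let $\V$ and $\W$ be generating vectors for $F$ and $C$. Freeness on $C\times F$ means that each $\la\ell_j\ra$ acts freely on $F$. We then call $\W$ \emph{admissible}.

\begin{proposition}\label{three}
The pair $(g(F),\n)$ is $(3,(2^2))$, $(4,(3))$ or $(5,(2))$. Conversely, a vector $\V$ and an admissible $\W$ with these invariants define a surface with $p_g=q=1$.
\end{proposition}

\begin{proof}
By Riemann--Hurwitz for $C\to E$, the condition $\chi(\mathcal O_S)=1$ reads
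\[
(g(F)-1)\sum(1-1/n_j)=2.
\]
So $s\geq1$ and $g(F)\le5$. As $\la\ell_j\ra$ acts freely on $F$, each $n_j$ divides $g(F)-1$. Both claims follow.
\end{proof}

If $s=1$, we regard $\W$ as a generating pair $(a,b)$ and put $\ell=[a,b]$. If $s=2$, we put $\ell=a^{-1}\ell_2a$ and regard $\W$ as a generating triple $(\ell;a,b)$. It is admissible when
\begin{equation}\label{ellprime}
\ell\quad\text{and}\quad\ell'=a\ell ba^{-1}b^{-1}
\end{equation}
are free involutions of $F$.

\subsection{Mixed case}
Now $E=C/G^\circ$ is elliptic. Let $\W$ be a generating vector of $G^\circ$ for $h\colon C\to E$, and let $\Sigma$ be the set of nontrivial elements of $G^\circ$ with fixed points on $C$.

\begin{proposition}\label{mixdata}
The action \eqref{mixact} is free if and only if $\Sigma\cap\varphi(\Sigma)=\emptyset$ and $G\setminus G^\circ$ contains no involution. In that case $p_g=q=1$ if and only if $(g(C),|G^\circ|,\n)$ is $(5,8,(2^2))$, $(7,18,(3))$ or $(9,32,(2))$.
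\end{proposition}

\begin{proof}
The first condition says that $G^\circ$ acts freely. If it holds, an element outside $G^\circ$ with a fixed point has trivial square. Conversely, an involution exchanging the factors fixes the graph of an automorphism of $C$.

The condition $\chi(\mathcal O_S)=1$ reads $2|G^\circ|=(g(C)-1)^2$. So $g(C)$ is odd and, by Riemann--Hurwitz, $(g(C)-1)\sum(1-1/n_j)=4$. If $g(C)=3$, then $|G^\circ|=2$ and $\varphi(\Sigma)=\Sigma\ne\emptyset$. The other solutions are those listed.
\end{proof}

\section{The unmixed case}\label{unmixed}

We shall twice use the following model of a hyperelliptic curve $F$ of odd genus $g$. View $\PP^1$ as a conic $Q(X)=0$, so that $\mathrm{PGL}_2=\mathrm{SO}_3$. The branch set $\Delta$ is cut out by a form $f$ of degree $g+1$, and $F$ is the curve $Q(X)=0$, $y^2=f(X)$ in $\PP(1,1,1,\frac{g+1}2)$. Hence
\begin{equation}\label{hyp}
\mathrm{Aut}(F)=\{(\gamma,\lambda)\in\mathrm{SO}_3\times\CC^*:\ \gamma\Delta=\Delta,\ \lambda^2=\psi(\gamma)\},
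\end{equation}
where the character $\psi$ is defined by $f\circ\gamma\equiv\psi(\gamma)f\pmod Q$. The hyperelliptic involution is $\iota=(1,-1)$. We denote by $H$ the image of $G$ in $\mathrm{SO}_3$. Note that $G'=H'\times\{1\}$.

\subsection{The case $g(F)=3$}
An involution of a smooth plane quartic fixes a line of the plane pointwise, so it is not free. Therefore $F$ is hyperelliptic and $|\Delta|=8$.

Let $\gamma\in H$ be an involution. Its two fixed points on the conic satisfy $\gamma X=-X$, so $\psi(\gamma)=1$ unless they lie in $\Delta$. Conversely, if $\psi(\gamma)=1$, then $f$ vanishes to even order at these points, hence not at all. In this case $(\gamma,\pm1)$ acts on the fibres over them by $y\mapsto\pm y$. So \emph{the free involutions are the $(\gamma,-1)$, where $\gamma$ is an involution fixing no point of $\Delta$.} From now on $\ell=(\gamma,-1)$.

\begin{proposition}\label{genus3}
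For $g(F)=3$ exactly the following thirteen cases occur. In each, the triples $(F,G,\ell)$ form one connected family. Where $B$ is given, $G=B\rtimes\la\ell\ra$.
\[
\begin{array}{c|c|c|c|c}
H&\text{orbits in }\Delta&G&B&\m\\ \hline
\Z_2&2+2+2+2&\Z_2^2&\Z_2&(2^6)\\
\Z_4&4+4&\Z_2\times\Z_4&\Z_4&(2^2,4^2)\\
\Z_8&8&\Z_2\times\Z_8&\Z_8&(2,8^2)\\
D_2&4+4&\Z_2^3&\Z_2^2&(2^5)\\
D_2&4+2+2&\Z_2\times\Z_4&\Z_4&(2^2,4^2)\\
D_3&6+2&D_6&\Z_6&(2^3,6)\\
D_4&8&\Z_2\times D_4&\Z_2\times\Z_4&(2^3,4)\\
D_6&6+2&D_{2,12,5}&\Z_{12}&(2,4,12)\\
D_8&8&\Z_2\ltimes(\Z_2\times\Z_8)&\Z_2\times\Z_8&(2,4,8)\\
A_4&4+4&\Z_2\times A_4&&(2,6^2)\\
S_4&8&\Z_2\times S_4&&(2,4,6)\\ \hline
D_4&8&D_4&\Z_4&(2^2,4^2)\\
S_4&8&S_4&&(3,4^2)
\end{array}
\]
\end{proposition}

\begin{proof}
If $H=D_n$ with $n\ge3$, then $\gamma$ is a reflection, and if $H=S_4$, then $\gamma$ is a transposition. Indeed, $\ell'$ is a free involution congruent to $\ell$ modulo $G'$. So otherwise $\ell$ and $\ell'$ would define the same central element of $G$, respectively of $G/V_4$, and \eqref{ellprime} would make that group abelian. For $H=D_2$ we choose the rotation subgroup so that $\gamma$ is a reflection.

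The orbits in $\PP^1$ with nontrivial stabilizer have sizes $(1,1)$ for $\Z_n$, $(2,n,n)$ for $D_n$, $(4,4,6)$ for $A_4$, $(6,8,12)$ for $S_4$ and $(12,20,30)$ for $A_5$. Writing $\Delta$ as a union of orbits that contain no fixed point of $\gamma$ gives the first two columns of the first eleven rows. In each row $(H,\gamma)$ is unique up to conjugacy, the special orbits in $\Delta$ are determined, and the free orbits move in a connected configuration space.

Suppose $\iota\in G$. Then $G$ is the full preimage $\widehat H$ of $H$ in \eqref{hyp}. An $H$-orbit with stabilizer of order $k$ has branching index $2k$ if it lies in $\Delta$, and $k$ otherwise; this gives $\m$. For cyclic $H$, let $B$ be the stabilizer of a point of $F$ over a fixed point of $H$. For $H=D_n$, let $B$ be the preimage of the rotations. If their fixed points lie in $\Delta$, then $B$ is a point stabilizer, hence cyclic; if not, $B=\la\iota\ra\times\Z_n$. The element $\ell$ acts on it by $(\beta,\lambda)\mapsto(\beta^{-1},\lambda)$. For $A_4$ and $S_4$, the set $\Delta$ consists of the vertices of a cube, and $\psi=1$ because no involution of $S_4$ fixes a vertex. This identifies the groups.

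Suppose $\iota\notin G$. Then $G$ is the graph of a character $\lambda$ of $H$ with $\lambda^2=\psi$ and $\lambda(\gamma)=-1$; in particular $H\ne A_4$. Since $F/G=\PP^1$, the elements with fixed points generate $G$. This excludes cyclic $H$, for which $G$ would act freely. For the other groups $\lambda^2=1$, so no involution fixes a point of $\Delta$, and $H$ is $D_2$, $D_3$, $D_4$ or $S_4$. In the dihedral cases $\ker\lambda$ cannot be cyclic, since all elements outside it would be free. There remain $D_4$ and $S_4$, each with a unique $\lambda$.

In these two cases, the double cover $F/G\to F/\widehat H$ is branched at the two points whose stabilizers contain $\iota$ or a conjugate of $(\gamma,1)$. For $D_4$ it is unbranched at the point belonging to the other class of reflections. By parity there are no further branch points. So $F/G=\PP^1$, with $\m$ as stated.

It remains to exhibit an admissible $\W$. Where $B$ is given, take generators $a,b$ of $B$. In the other three rows take
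\begin{equation}\label{normal}
b=1,\qquad a=(\alpha,\varepsilon),
\end{equation}
where $\alpha$ is a $3$-cycle whose fixed letter is moved by $\gamma$, and $\varepsilon=-1$ for $\Z_2\times S_4$, $\varepsilon=1$ otherwise. In all cases $\ell'=a\ell a^{-1}$ is free.
\end{proof}

\subsection{The quotient by the derived group}
For the rest of this section $g(F)$ is $4$ or $5$, so $G=\la a,b\ra$. Put
\[
M=G',\qquad A=G/M\cong\Z_d\times\Z_e\quad(d\mid e),\qquad Y=F/M.
\]
The group $M$ is generated by the conjugates of the free element $\ell=[a,b]$, and $A$ acts faithfully on $Y$ with quotient $\PP^1$.

\begin{lemma}\label{abelian}
Let $\m$ be the branching type of $Y\to Y/A$. If it has three entries, they are all divisible by $d$. If $g(Y)=2$, then $A$ and $\m$ are among
\begin{gather*}
\Z_2\,(2^6),\quad\Z_3\,(3^4),\quad\Z_2^2\,(2^5),\quad\Z_4\,(2^2,4^2),\quad\Z_6\,(2^2,3^2),\\
\Z_5\,(5^3),\quad\Z_6\,(3,6^2),\quad\Z_8\,(2,8^2),\quad\Z_{10}\,(2,5,10),\quad\Z_2\times\Z_6\,(2,6^2).
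\end{gather*}
If $g(Y)=3$ and $d$ is even, they are among
\[
\Z_2^2\,(2^6),\quad\Z_2\times\Z_4\,(2^2,4^2),\quad\Z_2\times\Z_8\,(2,8^2),\quad\Z_4^2\,(4^3).
\]
\end{lemma}

\begin{proof}
Any $r-1$ of the $r$ local monodromies generate $A$, so their orders have least common multiple $e$. Projecting onto $\Z_d^2$ gives the first claim. We have $2g(Y)-2=|A|\Theta$, where $\Theta=-2+\sum(1-1/m_i)$.

Let $r\ge4$. The types $(2^3,k)$ with $k>2$ are impossible, so $\Theta\ge\frac13$, with equality only for $(2^2,3^2)$. In genus $2$ this gives $|A|\le6$, whence the first line. In genus $3$ it gives $A=\Z_2^2$, $\Z_2\times\Z_4$ or $\Z_2\times\Z_6$. The last group would have type $(2^2,3^2)$, but it is not generated by three elements of orders $2,3,3$. The other two have the stated types.

Let $r=3$. The numbers $k_i=e/m_i$ are pairwise coprime, so
\[
k_1k_2k_3\ \text{ divides }\ e=\delta+k_1+k_2+k_3,\qquad\text{where }\delta=(2g(Y)-2)/d\in\{1,2\}.
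\]
Order them increasingly. Then $k_1=1$, since otherwise $k_1k_2k_3\ge6k_3>e$. Either $k_2=1$ and $k_3\mid\delta+2$, or $0<(k_2-1)(k_3-1)\le\delta+2$; the latter allows only $(k_2,k_3,\delta)=(2,5,2)$. Thus $\m$ is $(4^3)$ or $(2,6^2)$ for $\delta=1$, and $(5^3)$, $(3,6^2)$, $(2,8^2)$ or $(2,5,10)$ for $\delta=2$. To finish, use $d\mid m_i$, and note that three elements of order $4$ in $\Z_2\times\Z_4$ never add up to zero.
\end{proof}

Below, ``$\V$ is unique'' means unique up to braid moves and automorphisms of $G$.

\begin{lemma}\label{genus2}
Suppose that $M$ acts freely, and that $M=\Z_3$, $g(F)=4$ or $M=\Z_2^2$, $g(F)=5$. Then $G=Z\times S_3$, respectively $G=Z\times A_4$, and exactly the following $Z$ and $\m$ occur:
\[
\begin{array}{c|ccccc}
S_3&1\ (2^6)&\Z_2\ (2^5)&\Z_3\ (2^2,3^2)&\Z_3\ (3,6^2)&\Z_6\ (2,6^2)\\
A_4&1\ (3^4)&&\Z_2\ (2^2,3^2)&\Z_2\ (3,6^2)&\Z_2^2\ (2,6^2)
\end{array}
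\]
When $r=3$, the vector $\V$ is unique.
\end{lemma}

\begin{proof}
Here $g(Y)=2$, and $Y\to\PP^1$ has the same type as $F\to\PP^1$. We claim that $M\cap Z(G)=1$. For $M=\Z_3$ this follows from Lemma~\ref{groups}(a), since $d\le2$. For $M=\Z_2^2$, a nontrivial central element of $M$ would make $G$ nilpotent and $d$ even. By Lemma~\ref{abelian} the Sylow $2$-subgroup would then have abelianization $\Z_2^2$ and derived group $M$, contradicting Lemma~\ref{groups}(b).

So $M$ is the additive group of $\FF=\FF_3$ or $\FF_4$, and $A$ acts through a surjection $\chi\colon A\to\FF^*$. An element $g$ with $\chi(g)\ne1$ has conjugacy class $Mg$, so its centralizer is a complement to $M$. Thus $G=\FF\rtimes A$.

Write $g_i=v_i\bar g_i$ with $v_i\in M$ and $\bar g_i\in A$. The orders of $g_i$ and $\bar g_i$ must agree. If $\chi(g_i)=1$ and $m_i$ is prime to $|M|$, this forces $g_i=\bar g_i$, which is central. Otherwise it imposes no condition. As three entries are noncentral, $A$ is not $\Z_4$, $\Z_8$ or $\Z_{10}$. The other groups of Lemma~\ref{abelian} that map onto $\FF^*$ have $A=\FF^*\times\ker\chi$, and they give the table.

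Up to order and automorphisms, the vector $(\bar g_i)$ is $(1,\dots,1)$ in $\Z_2$, $(1,2,1,2)$ in $\Z_3$, $(3,3,2,4)$ or $(4,1,1)$ in $\Z_6$, $(u,u,u,v,u+v)$ in $\Z_2^2$, and $(u,v,-u-v)$ in $\Z_2\times\Z_6$; here $u,v$ is the standard basis. For $\FF_3$ and noncyclic $A$, having three noncentral entries requires $\chi(u)=-1$. Hence $\chi$ too is determined, up to exchanging the last two entries or applying the automorphism of $\FF_4$.

In each case we can order the entries so that $v_1$ is unrestricted and $\chi\ne1$ on the last two. Conjugation by $M$ makes $v_{r-1}$ trivial, and $v_r$ is determined by the other $v_i$. Any nontrivial $v_1$ gives a generating vector, because then $[g_1,g_{r-1}]\ne1$ and $A$ acts irreducibly on $M$. If $r=3$, then $v_1$ must be nontrivial, and we can rescale it; so $\V$ is unique. In the same way a generating pair of $A$ lifts to one of $G$. It is admissible because $M$ acts freely.
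\end{proof}

\subsection{The case $g(F)=4$}

\begin{lemma}\label{M4}
The group $M$ is $\Z_3$, $\Z_3^2$, $A_4$ or $A_5$.
\end{lemma}

\begin{proof}
An $\ell$-invariant divisor has degree divisible by $3$, and an invariant pencil has an invariant member. So $F$ is not hyperelliptic. It therefore has one or two pencils $g^1_3$, and $M=G'$ preserves each of them. We obtain a homomorphism $M\to\mathrm{PGL}_2$ whose kernel $L$ has order $1$ or $3$. If $|L|=3$, then $F/L=\PP^1$ and $L$ has six fixed points, so $\ell\notin L$. The image is thus generated by elements of order $3$, and it is $\Z_3$, $A_4$ or $A_5$.

We may assume $|L|=3$. The image $\Z_3$ gives $M=\Z_3^2$, and $A_5$ preserves no set of six points. Suppose $M/L=A_4$. Since $M$ is generated by elements of order $3$, we have $L=Z(M)$, so $L$ is normal in $G$. The group $G/L\subset\mathrm{PGL}_2$ has derived group $A_4$, so it is $S_4$. The stabilizer in $G$ of a fixed point of $L$ is then cyclic of order $12$, and is not contained in $M$. Hence $L$ is central in $G$. The Sylow $2$-subgroup of $M$ is normal in $G$, and the quotient by it contradicts Lemma~\ref{groups}(c).
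\end{proof}

\begin{proposition}\label{genus4}
For $g(F)=4$, the pairs $(G,\m)$ that occur are those of Table~\ref{main}. When $r=3$, the vector $\V$ is unique.
\end{proposition}

\begin{proof}
Lemma~\ref{genus2} deals with $M=\Z_3$.

\smallskip
$\bullet$ $M=\Z_3^2$. If $F\to Y$ has $k$ branch points, then $3g(Y)+k=4$. An abelian cover cannot have just one, so $Y=\PP^1$ and $k=4$. At least two of the four subgroups of order $3$ are conjugate to $\la\ell\ra$. The local monodromies avoid them, generate $M$ and add up to zero. So they are $\pm u,\pm v$ for a basis $u,v$, and $A$ exchanges $\la u+v\ra$ and $\la u-v\ra$.

The group $A$ acts faithfully on the four branch points, so it is an abelian group of symmetries of the square $\{\pm u,\pm v\}$. By Lemma~\ref{groups}(a) it fixes no nonzero vector. Hence it consists of the four sign changes or of the four rotations. Accordingly $G=S_3\times S_3$ with $\m=(2,6^2)$, or $G=\FF_9\rtimes\mu_4$ with $\m=(3,4^2)$.

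In the first case the entries of order $6$ are, up to conjugation, $((123),(12))$ and $((12),(123))$, and these do define a vector of type $(2,6^2)$. The commutator of a generating pair is nontrivial in both factors, hence free.

In the second case $\V=(t,x,(tx)^{-1})$ with $t\in M$. We can identify $M$ with $\FF_9$ so that $t$ is translation by $1$ and $x$ is multiplication by a fixed generator $\zeta$ of $\mu_4$. For this vector, the free elements of $M$ are those of $\FF_9^*\setminus\mu_4$. For $v\in\FF_9^*$ the generating pair $(x,v)$ has commutator $(\zeta-1)v$, so it is admissible for suitable $v$.

\smallskip
$\bullet$ $M=A_4$. All elements of order $3$ in $M$ are free, and the involutions do not generate $M$. So $Y$ is not rational, and by Riemann--Hurwitz it is elliptic with one branch point. The group $A$ fixes this point. Now $G$ embeds in $\mathrm{Aut}(M)\times A=S_4\times A$, and it maps onto $S_4$ because $G'=A_4$. Hence $A$ is cyclic of order $2$, $4$ or $6$. The type of $Y\to\PP^1$ is $(2^4)$, $(2,4^2)$ or $(2,3,6)$, and $\m$ is $(2^3,4)$, $(2,4,8)$ or $(2,3,12)$. The second is impossible, since $S_4\times\Z_4$ has no element of order $8$.

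The first gives $G=S_4$, with $\V$ beginning, for instance, with $(12),(23),(34)$. The third gives $G=\Z_3\times S_4$. There the entries of orders $2,12,3$ project to a transposition, a $4$-cycle and a $3$-cycle, and to $0,\pm1,\mp1$ in $\Z_3$. By Lemma~\ref{polygon}, $\V$ exists and is unique.

\smallskip
$\bullet$ $M=A_5$. Again the elements of order $3$ are free, and Riemann--Hurwitz forces $Y=\PP^1$ with branching $(2,5^2)$. As $A$ acts faithfully on the three branch points, $|A|\le2$. If $A=1$, then $G=A_5$. Otherwise $\m=(2,4,5)$, and $G=S_5$ because $\Z_2\times A_5$ has no element of order $4$. In both cases $\V$ exists and is unique by Lemma~\ref{polygon}.

\smallskip
For the last four vectors the $3$-cycles of $M$ are free. Admissible pairs are $((1\,2\cdots n),(12))$ for $S_n$ and $((12345),(123))$ for $A_5$. For $\Z_3\times S_4$, take the pair for $S_4$ and give its first entry a nonzero component in $\Z_3$.
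\end{proof}

\subsection{The case $g(F)=5$}
It is known that a free involution of a canonical curve of genus $5$ acts trivially on the net of quadrics; see \cite[Section 3]{Br08}. We include the argument. The consequence below parallels a classical fact about bielliptic involutions (see \cite{Ac94}).

\begin{lemma}\label{M5}
The group $M$ is an elementary abelian $2$-group.
\end{lemma}

\begin{proof}
Suppose first that $F$ is hyperelliptic. Then $M\cong H'$ is generated by involutions, so it is $\Z_2$, $\Z_2^2$ or $A_5$. In the last case $H=A_5$ has generators $a,b$ whose commutator $t$ is an involution. One of $a,b,ab$ is a $5$-cycle, since triangle groups with all indices at most $3$ are solvable. Passing to $(b,a)$ or $(ab,b)$, we may assume that it is $a$. Then $ta=bab^{-1}$ contradicts Lemma~\ref{polygon}.

Now let $F$ be nonhyperelliptic. It is not trigonal, since its unique $g^1_3$ would contain an $\ell$-invariant divisor of odd degree. So the canonical curve is a complete intersection of three quadrics \cite[III.3]{ACGH}. They span the kernel $I$ of $\mathrm{Sym}^2H^0(K_F)\to H^0(2K_F)$.

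The quotient of $F$ by a free involution has genus $3$. The invariant subspaces of this involution in $H^0(K_F)$, $\mathrm{Sym}^2H^0(K_F)$ and $H^0(2K_F)$ therefore have dimensions $3$, $6+3$ and $6$. It follows that the involution fixes every element of $I$, and so does $M$.

By Bertini's theorem and the smoothness of $F$, two general members of $I$ meet in a smooth surface. Such a pair can be written $\sum x_i^2$, $\sum\lambda_ix_i^2$ with distinct $\lambda_i$ \cite[Section 8.6]{Do12}. A linear map fixing both forms is diagonal with entries $\pm1$.
\end{proof}

\begin{proposition}\label{genus5}
For $g(F)=5$, the pairs $(G,\m)$ that occur are those of Table~\ref{main}. When $r=3$, the vector $\V$ is unique.
\end{proposition}

\begin{proof}
Diagonalize $M$ on $H^0(K_F)$. By Riemann--Hurwitz, an element changing two signs is free, and one changing four signs has eight fixed points. Regard the conjugates of $\ell$ as the edges of a graph on the five basis vectors. Then $M$ consists of the sign changes that are even on each component, and $g(Y)$ is the number of isolated vertices.

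Two edges meet exactly when their product has trace $1$, a condition invariant under conjugation. Since $G$ is transitive on the edges, the nontrivial components generate conjugate subgroups, and so have equal size. The possible sizes are $2$; $3$; $2+2$; $4$; $5$. Size $3$ is Lemma~\ref{genus2}.

\smallskip
$\bullet$ \emph{Size $2$.} Here $M=\la z\ra$ is central and acts freely, $g(Y)=3$, and $d$ is even by Lemma~\ref{groups}(a). In each of the four cases of Lemma~\ref{abelian}, two entries $t,x$ of $\V$, of orders $d,e$, generate $A$. They cannot commute, so $G$ is
\[
P(d,e)=\la t,x\mid t^d=x^e=z^2=1,\ z=[t,x]\text{ central}\ra=\Z_e\ltimes(\Z_d\times\Z_2).
\]
Conversely, take $\V=(t,t,t,t,x,x)$ for $P(2,2)=D_4$, $(t,t,x,x^{-1})$ for $P(2,4)$, and $(t,x,(tx)^{-1})$ for $P(2,8)$ and $P(4,4)$. The entries keep their orders in $A$, so $z$ is free and every generating pair is admissible.

\smallskip
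$\bullet$ \emph{Size $2+2$ or $4$.} Now $Y$ is elliptic and $|M|=2^k$ with $k=2$ or $3$. Exactly one element $c\in M$ changes four signs. It is central, so $d$ is even, and $A\ne\Z_2^2$ by Lemma~\ref{groups}(b). Of the types $(2^4)$, $(3^3)$, $(2,3,6)$, $(2,4^2)$ for $Y\to\PP^1$, this excludes the first, and Lemma~\ref{abelian} excludes the next two. So $A=\Z_2\times\Z_4$, and its special orbits on $Y$ have sizes $4,2,2$. The $16/|M|$ branch points of $F\to Y$ form a union of orbits. Hence $\m=(4^3)$ or $(2,8^2)$ if $k=2$, and $\m=(2,4,8)$ if $k=3$.

Write $\V=(u,x,(ux)^{-1})$, where $(u^2,x^4)$ is $(c,1)$, $(1,c)$, $(1,1)$ in the three cases. Since $[u^2,x]=1$, the element $u$ centralizes $[u,x]$. As $A$ is abelian, $u$ centralizes all of $M$. Let $X$ denote conjugation by $x$. Then $M$ is generated by $[u,x]$ as an $\FF_2[X]$-module, so
\[
M\cong\FF_2[X]/(X+1)^k,\qquad c=(X+1)^{k-1}[u,x].
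\]
Put $t=u$ if $u^2=1$. In the case $(4^3)$ put $t=x^2u$; this element centralizes $M$, and $t^2=[x^2,u]u^2=c^2=1$. In all cases $B=\la t\ra\times M$ is elementary abelian, and
\begin{equation}\label{wreath}
B=\FF_2[X]\,t\cong\FF_2[X]/(X+1)^{k+1},\qquad G/B=\la xB\ra\cong\Z_4,\qquad c=(X+1)^kt.
\end{equation}
Together with the value of $x^4$, this determines $G$ and $\V$.

Conversely, these three cyclic extensions exist, because $X^4=1$ on $B$ and $Xc=c$. They are $\Z_4\ltimes\Z_2^3$, then $\la t\ra\ltimes\la x,M\ra=\Z_2\ltimes D_{2,8,5}$, and $\Z_4\ltimes\Z_2^4$. The formulas $(x^2t)^2=((X+1)^2t)\,x^4$ and $(vx^{\pm1})^4=((X+1)^3v)\,x^4$ for $v\in B$ show that $\V$ has the required type, and that $c$ is the only nontrivial element of $M$ with fixed points. The commutator of a generating pair generates the module $M$, so it is not $c$. Thus every generating pair is admissible.

\smallskip
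$\bullet$ \emph{Size $5$.} Here $M=\Z_2^4$ and $Y=\PP^1$. There are five branch points, one for each element $c_i$ changing four signs. A four-group acting on $\PP^1$ has only even orbits, so $A$ is cyclic. By Lemma~\ref{groups}(a), $M\cap Z(G)=1$. The product of a proper nonempty subset of the $c_i$ is nontrivial, so $A$ permutes them transitively. Hence $A=\Z_5$, $\m=(2,5^2)$ and $G=\FF_{16}\rtimes\mu_5$. Exactly as for $\FF_9\rtimes\mu_4$, the vector $\V=(t,x,(tx)^{-1})$ exists and is unique, and the free elements of $M$ are those of $\FF_{16}^*\setminus\mu_5$. Each of them is the commutator of a generating pair.
\end{proof}

\section{The mixed case}\label{mixed}

We go through the three possibilities of Proposition~\ref{mixdata}, writing $\ell$ for a local monodromy of $h$.

\subsection{The case $g(C)=5$}

\begin{proposition}\label{mixed5}
Up to isomorphism exactly three triples $(G,G^\circ,\ell)$ occur, with $G=P(2,4)$, $D_{2,8,5}$ and $D_{2,8,3}$. In each, $G^\circ=B\rtimes\la\ell\ra$ with $|B|=4$, and $g_{\rm alb}=5$.
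\end{proposition}

\begin{proof}
The involutions $\ell$ and $\ell^*=\varphi(\ell)$ are not conjugate in $G^\circ$. So $G^\circ$ is abelian or $D_4$.

If $G^\circ$ is abelian, then $z=\ell\ell^*$ is a central involution of $G$, and $(y\ell)^2=y^2z$. Neither $y$ nor $y\ell$ is an involution, and $\varphi$ fixes $y^2$. Therefore $y^2\notin\la\ell,z\ra$, and $y^4\in\{1,z\}$. If $y^4=1$, then $G=P(2,4)$ and $B=\la y^2,z\ra$. If $y^4=z$, then $\ell y\ell=y^5$, so $G=D_{2,8,5}$ and $B=\la y^2\ra$.

If $G^\circ=D_4$, then $\ell$ and $\ell^*$ are generating reflections. Since $\mathrm{Out}(D_4)=\Z_2$, we may choose $y$ so that $\varphi$ exchanges them. Then $y^2$ is the central involution $(\ell\ell^*)^2$. The element $w=y\ell$ satisfies $w^2=\ell\ell^*$ and $\ell w\ell=w^3$. So $G=D_{2,8,3}$ and $B=\la w^2\ra$.

Conversely, these groups have no involution outside $G^\circ$. Take $\W=(\ell;a,b)$ with $a,b$ generating $B$. Then $\Sigma$ is the $G^\circ$-class of $\ell$, and the action is free.

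The map $h(p_1)+h(p_2)$ descends to a morphism $S\to E$. It is the Albanese map $S\to E'$ followed by an isogeny, with kernel $T$, say (compare \cite[Section 3]{FP15}). Restricting to one factor, we see that $h$ lifts to $h'\colon C\to E'$. Then $h'(gp)=h'(p)+\theta(g)$ for a homomorphism $\theta\colon G^\circ\to T$, and $\theta(\ell)=0$ because $\ell$ has fixed points. Up to a constant, $h'(p_1)+h'(p_2)$ is the pullback of the Albanese map, so it is $G$-invariant. By \eqref{mixact}, $\theta(\ell^*)=\theta(y^2)=0$. In all three cases $\ell,\ell^*,y^2$ generate $G^\circ$. So $h'$ descends to a section of $E'\to E$, and $T=0$.

The pullback of an Albanese fibre $\Phi$ thus has degree $8$ on each factor. Hence $K_S\Phi=(8\cdot8+8\cdot8)/16=8$ and $g_{\rm alb}=5$.
\end{proof}

\subsection{The cases $g(C)=7$ and $g(C)=9$}

\begin{proposition}
Neither case occurs.
\end{proposition}

\begin{proof}
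Since $s=1$, the set $\Sigma$ generates the derived group $M$ of $G^\circ$, which $\varphi$ preserves. If $|G^\circ|=18$, then $\la\ell\ra$ is normal by Lemma~\ref{groups}(c), so $\Sigma=M\setminus\{1\}$. If $|G^\circ|=32$, then $M$ has index at least $4$ and is generated by involutions, so Lemma~\ref{groups}(b) leaves $M=\Z_2$ or $\Z_2^2$. In every case $\Sigma$ contains more than half of $M\setminus\{1\}$. Therefore it meets $\varphi(\Sigma)$.
\end{proof}

\section{Moduli spaces}\label{moduli}

Two generating vectors are \emph{Hurwitz equivalent} if they differ by a conjugation and an orientation-preserving homeomorphism of the punctured base. We use the following general theorem of Catanese \cite{Ca00,Ca03}; for the last sentence see also \cite[Theorem 5.7]{Pe11}.

\begin{theorem}
Fix the group data and the generating vectors, and let the pointed base curves vary in their Teichm\"uller spaces. The resulting surfaces fill a connected component of the moduli space. It is irreducible, and its dimension is the sum of the dimensions of these Teichm\"uller spaces. Two unmixed data $(G,\V,\W)$ give the same component if and only if, after an isomorphism of the groups, the two vectors $\V$ are Hurwitz equivalent and so are the two vectors $\W$.
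\end{theorem}

So $D=(r-3)+s$ in the unmixed case and $D=s=2$ in the mixed case, as in Table~\ref{main}. It remains to find $N$.

On $\V$, Hurwitz equivalence is generated by conjugation and braid moves. On $\W$ we use the following moves, each of which changes a single entry:
\[
a\mapsto ba,\qquad b\mapsto ba,\qquad\text{and, if $s=2$, also}\qquad a\mapsto a\ell b,\qquad b\mapsto a\ell b.
\]
As automorphisms of the free group, they preserve the conjugacy class of $[a,b]$ if $s=1$, and those of $\ell$ and $\ell'$ if $s=2$. By the Dehn--Nielsen--Baer theorem \cite[Theorem 8.8]{FM12}, an automorphism preserving the classes of the oriented loops around the punctures comes from an orientation-preserving homeomorphism. For $s=1$, with the help of conjugation, we may thus multiply either entry on either side by a power of the other. In particular $(a,b)$ is equivalent to $(b,a^{-1})$.

\begin{lemma}\label{euclid}
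If $d\mid e$, the first two moves take any generating pair of $\Z_d\times\Z_e$ to $((0,1),(u,0))$, with $u$ a unit modulo $d$. For $d\le2$ they are therefore transitive on generating pairs.
\end{lemma}

\begin{proof}
The moves generate $\mathrm{SL}_2(\Z)$, which is transitive on unimodular vectors modulo $e$. So we reach $a=(*,1)$, $b=(u,0)$. Projecting onto $\Z_d^2$ shows that $u$ is a unit. Now subtract a multiple of $b$ from $a$.
\end{proof}

\subsection{The vectors $\W$ with two branch points}

\begin{lemma}\label{indextwo}
Let $G=B\rtimes\la\ell\ra$, with $\ell$ an involution and $B$ cyclic or isomorphic to $\Z_2\times\Z_{2^k}$. The four moves are transitive on the generating triples $(\ell;a,b)$.
\end{lemma}

\begin{proof}
One of $ba$ and $a\ell b$ lies in $B$. So we can move first $a$ and then $b$ into $B$. Write $B$ additively and let $\sigma$ be conjugation by $\ell$; then $a,b,\sigma a,\sigma b$ generate $B$. The squares of the last two moves are $a\mapsto a+b+\sigma b$ and $b\mapsto b+a+\sigma a$. Hence we may add $\sigma b$ to $a$, or $\sigma a$ to $b$.

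If $B$ is cyclic, $a$ and $b$ already generate it. If $B$ is not cyclic and they do not, they span a line of $B/2B$ that is not $\sigma$-stable, and one of these additions makes them generate. Now apply Lemma~\ref{euclid}.
\end{proof}

\begin{proposition}
Each of the thirteen cases of Proposition~\ref{genus3} and each of the three cases of Proposition~\ref{mixed5} gives one component.
\end{proposition}

\begin{proof}
It suffices to show that all admissible $\W$ with a given $\ell$ are equivalent. Lemma~\ref{indextwo} does this except when $H=A_4$ or $S_4$. There we apply it to $G/V_4$, with $B=\Z_3$ or $\Z_6$. We obtain $b\in V_4$ and $a=(\alpha,\varepsilon)$, where $\alpha$ is a $3$-cycle in a prescribed coset of $V_4$ and $\varepsilon$ is as in \eqref{normal}. The triples of the form \eqref{normal} with $\alpha$ in this coset are all conjugate, so it is enough to reach one of them.

Put $b^*=\alpha b\alpha^{-1}$. Since $bb^*b^{**}=1$, we have $a^{-1}\ell'a=\ell b^*$. So the allowed values of $b$ are those for which $\gamma b^*$ has order $2$.

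If $H=A_4$, there are three such values, one being $1$. The composite move $b\mapsto(a\ell)^2ba^{-2}=\gamma b^{**}$ has order $3$ on $V_4$ and does not fix $1$. So it permutes the three values transitively.

If $H=S_4$, let $\gamma=(12)$. There are two values, given by $b^*\in\{1,(12)(34)\}$. Suppose that $\alpha$ fixes $3$ or $4$. Then $b\neq1$, since the triple generates, and $(\ell b)^2=(12)(34)$. After the move $a\mapsto a(\ell b)^2$, the $3$-cycle $\alpha$ fixes $1$ or $2$, so we may assume this from the start. Then $\alpha\gamma$ is a $4$-cycle, and $b\mapsto(a\ell)^2b$ exchanges the two values.
\end{proof}

The two cases with $G=\Z_2\times\Z_4$ are distinguished by $G/\la\iota\ra$. This gives $N$ for $g(F)=3$ and for the mixed surfaces.

\subsection{The vectors $\W$ with one branch point}
Pairs of permutations whose commutator is a $3$-cycle describe square-tiled surfaces of genus two. The next lemma is a small case of their classification by Hubert--Leli\`evre \cite{HL06} and McMullen \cite{Mc05}. We borrow from \cite{HL06} the idea of reducing to a single cycle.

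\begin{lemma}\label{origami}
For each of $S_4$, $S_5$ and $A_5$, the generating pairs whose commutator is a $3$-cycle form one class under the moves and conjugation in the symmetric group.
\end{lemma}

\begin{proof}
We first make $a$ an $n$-cycle. Any of $b$, $ab$, $ab^2$ can be made the first entry. So we may assume that $a$ is even, and it suffices to find an $n$-cycle among these elements.

For $n=4$, the element $a$ is a $3$-cycle, because $S_4/V_4$ is not cyclic. Either $b$ is a $4$-cycle, or it is a transposition moving the fixed letter of $a$, and then $ab$ is a $4$-cycle.

For $n=5$, suppose that $a$ is not a $5$-cycle and put $a'=bab^{-1}$. We use that $aa'^{-1}$ is a $3$-cycle and that $\la a,b\ra$ is transitive.
\begin{itemize}
\item If $a=(123)$, the supports of $a$ and $a'$ share exactly two letters. After renumbering, $b(4)=5$ and $b(5)=3$. Replacing $b$ by some $ba^k$ gives $b(3)=4$. Then $b^2=(354)$, and $ab^2$ is a $5$-cycle.
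\item If $a=(12)(34)$, then $a$ and $a'$ share exactly one transposition; say $a'=(12)(35)$. So $b$ sends $5$ to $4$, $\{3,4\}$ to $\{1,2\}$, and $\{1,2\}$ to $\{3,5\}$. Either $b$ is a $5$-cycle, or $b=(5\,4\,i)(3\,j)$ with $\{i,j\}=\{1,2\}$, and then $ab^2$ is one.
\end{itemize}

Now let $a=(1\,2\cdots n)$. The equation $bab^{-1}=\ell^{-1}a$ shows that $\ell$ determines $b$ up to the moves $b\mapsto ba^k$. It also shows that $\ell$ is determined by its support, since only one of the two $3$-cycles on three given letters makes $\ell^{-1}a$ an $n$-cycle. Up to rotation there is one support for $n=4$, and there are two for $n=5$. As both $S_5$ and $A_5$ occur, each accounts for one.
\end{proof}

\begin{proposition}\label{pairs}
Let $g(F)=4$ or $5$, and fix $\V$. As $\W$ ranges over the admissible pairs, we obtain two components if $G=\FF_{16}\rtimes\mu_5$, and one otherwise.
\end{proposition}

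\begin{proof}
Except for $P(4,4)$ we have $d\le2$, so Lemma~\ref{euclid} lets us prescribe the image of $(a,b)$ in $A$.

\smallskip
$\bullet$ $G=\FF\rtimes A$, where $|\FF|=3,4,9$ or $16$ and $A$ acts through $\chi\colon A\to\FF^*$. Prescribe an image with $\chi(b)=1$, and conjugate by $M$ so that $a\in A$. If $b=v\bar b$, then $\ell=(\chi(a)-1)v$ determines $b$. Conjugation by $A$ moves $\ell$ through its conjugacy class. So the Hurwitz classes of admissible pairs correspond to the conjugacy classes of free elements of $M$. There is one such class for $|\FF|=3,4,9$.

For $\FF_{16}$ there are two, the nontrivial cosets of $\mu_5$. An automorphism preserving the Hurwitz class of $\V=(t,x,(tx)^{-1})$ preserves the class of $t$ and sends $x$ into $x^{\pm1}M$. It therefore acts on $\FF_{16}$ as $v\mapsto\beta v$ or $v\mapsto\beta v^4$, with $\beta\in\mu_5$. Both maps are trivial on $\FF_{16}^*/\mu_5\cong\Z_3$, so the two classes give different components.

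\smallskip
$\bullet$ $G=S_3\times S_3$. Make $a$ odd in the first factor only, and $b$ odd in the second only. In each factor the pair then consists of a transposition and a $3$-cycle, so it is unique up to conjugation.

\smallskip
$\bullet$ $G$ is a $2$-group. There are $|M|^2$ pairs with a prescribed image, and $G/Z(G)$ acts freely on those that generate. For $P(d,e)$ we have $|G/Z(G)|=4=|M|^2$, so they are all conjugate. For $P(4,4)$, Lemma~\ref{euclid} leaves two images, of opposite determinants. The automorphism $t\leftrightarrow x$ reverses the determinant, and it takes $\V$ to a conjugate of $\sigma_1\V$.

For the groups \eqref{wreath} we have $Z(G)=\la c\ra$. If $k=2$, then again $|G/Z(G)|=16=|M|^2$. If $k=3$, there are $64/32=2$ conjugacy classes of pairs. They are represented by $(x,t)$ and $(x,tc)$, since $tc$ is not of the form $X^it$. As $(xt)^4=c$, we have moves
\[
(x,t)\to(xt,t)\to(xt,tc)\to(xc,tc).
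\]
Since $c\in(X+1)B$, an element of $B$ conjugates the last pair to $(x,tc)$. So there is one Hurwitz class.

\smallskip
$\bullet$ For $S_4$ and $S_5$, apply Lemma~\ref{origami}. For $A_5$ we must also check that conjugation by an odd permutation preserves the Hurwitz class of $\V=(t,w,(tw)^{-1})$. By Lemma~\ref{polygon}, such a vector is determined up to inner automorphisms by the $A_5$-class of $w$, and $\sigma_2$ changes that class.

\smallskip
$\bullet$ For $\Z_3\times S_4$, first move the $S_4$-components to $((1234),(12))$. The moves $a\mapsto ab^4$ and $b\mapsto ba^4$ keep them fixed and are transitive on the nonzero pairs of $\Z_3$-components.
\end{proof}

\subsection{The vectors $\V$}
By Propositions~\ref{genus4}, \ref{genus5} and~\ref{pairs}, the value of $N$ is now known whenever $r=3$. In the remaining rows, $N$ is the number of classes of $\V$ under braid moves and automorphisms of $G$.

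\begin{proposition}
Let $g(F)=4$ or $5$, and $r\ge4$. There is one class of vectors $\V$ for $S_3$, $D_6$, $S_4$ and $D_4$. There are two for $\Z_3\times S_3$, $\Z_2\times A_4$ and $A_4$, and three for $P(2,4)$.
\end{proposition}

\begin{proof}
$\bullet$ $S_3$, $D_6$, $S_4$. Braid moves are transitive on the sequences of transpositions of given length and product that generate $S_n$ (Clebsch, Hurwitz; see Kluitmann \cite{Kl88}). This settles $S_3$. For $S_4$, an odd number of the three involutions are transpositions. A single one would make $S_4/V_4$ cyclic, so all three are, and the theorem applies. For $D_6=\Z_2\times S_3$, the proof of Lemma~\ref{genus2} shows that $\V$ consists of three conjugate reflections, one reflection of the other class and the central involution. The first three must generate a subgroup $S_3$, and the theorem applies again.

\smallskip
$\bullet$ $\Z_3\times S_3$ and $\Z_2\times A_4$, of type $(2^2,3^2)$. In the notation of Lemma~\ref{genus2}, arrange that $\chi(g_1)=\chi(g_2)=1$. Conjugation by $M$ fixes $g_1$ and $g_2$ and puts $g_3$ in $A$. So $\V$ is described by a nonzero pair $(v_1,v_2)\in\FF^2$, which we may rescale. The move $\sigma_2^2$ fixes $v_1$ and multiplies $v_2$ by a generator of $\FF^*$. This leaves $(1,1)$, $(1,0)$ and $(0,1)$. The last two are exchanged by $\sigma_1$ followed by inversion on $Z$. They have a central entry, while the first has none.

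\smallskip
$\bullet$ $A_4$, of type $(3^4)$. View $A_4$ as the affine group of $\FF_4=\{0,1,\omega,\omega^2\}$. Order the entries so that their multipliers are $\omega,\omega^2,\omega,\omega^2$, and record their fixed points $p_i$. The product is $1$ exactly when $p_1+p_2=p_3+p_4$, and the $p_i$ are not all equal. Up to conjugation, $(p_i)$ is $(0,0,1,1)$ or $(0,1,p,p+1)$. In the second case $\sigma_1^2$ translates $p_1$ and $p_2$ by $\omega^2$, which replaces $p$ by $p+\omega^2$. Also $(g,g^{-1},k,k^{-1})$ is braid equivalent to $(g,k^{-1},k,g^{-1})$, which joins $(0,0,1,1)$ to $(0,1,1,0)$.

So there are at most two classes, represented by $(g,g^{-1},k,k^{-1})$ and $(g,k^{-1},g,k^{-1})$. We separate them by the lifting invariant of Fried and Serre \cite{Fr10,Se90}. Lift each entry to the element of order $3$ above it in $\mathrm{SL}_2(\FF_3)$, and take the product. It is unchanged by braid moves and automorphisms. It equals $1$ for the first vector. It equals $-1$ for the second, because the involution $gk^{-1}$ lifts to elements of order $4$.

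\smallskip
$\bullet$ $D_4=P(2,2)$ and $P(2,4)$. Given two noncommuting entries, bring them together, apply the square of a braid move, and return them to their places. This multiplies both by $z$ and changes nothing else. Since $G/Z(G)=\Z_2^2$, the relation of not commuting connects all noncentral entries. So we can multiply any even number of them by $z$. Hence the Hurwitz class of $\V$ depends only on the conjugacy classes of its entries.

For $D_4$ the six entries are reflections, and each of the two classes occurs a positive even number of times. Up to an automorphism there is one possibility.

For $P(2,4)$ we may take $t$ and $x$ to be entries. The other involution is conjugate to $t$ or to $tx^2$, or it equals $x^2$ or $x^2z$. Each choice occurs and determines the class of the fourth entry $x'$. In the last two cases $x'^2=x^2z$, so using $x'$ in place of $x$ exchanges them. Three classes remain. They are distinct, because their two involutions are respectively conjugate, noncentral and not conjugate, or not both noncentral.
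\end{proof}

This accounts for every entry of Table~\ref{main} and completes the proof of the Main Theorem.

\end{document}
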